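\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfa}{{\sf a}}
\newcommand{\sfb}{{\sf b}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the quadratic comparison\\ between two notions of flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flatness of a set $S\subset\rr^d$ in a ball can be measured by its Hausdorff distance from an $n$-plane, or by its Gromov--Hausdorff distance from a ball of $\rr^n$. Violo proved that, when summed over dyadic scales, the second quantity is controlled by the square of the first. We give a short elementary proof, based on the fact that a chord of a flat set can be approximately doubled. It needs neither tilting estimates nor the smallness assumption of the original theorem, and its constants do not depend on the dimensions.

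Changing one inequality in the proof also gives Violo's companion theorem for the Jones numbers.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fix integers $1\le n<d$ and a set $S\subset\rr^d$. Balls are open, $B_r\coloneqq B_r(0)$, and a \emph{plane} is an $n$-dimensional linear subspace of $\rr^d$. For $x\in S$ and $r>0$ let
\[
S_{x,r}\coloneqq (S-x)\cap B_r
\]
be the set of \emph{chords} of $S$ that start at $x$ and are shorter than $r$. This note is about the extrinsic and the intrinsic flatness numbers
\[
\alpha(x,r)\coloneqq r^{-1}\inf_{V\text{ plane}}\sfd_H(S_{x,r},V\cap B_r),
\qquad
\sfa(x,r)\coloneqq r^{-1}\sfd_{GH}\big(S\cap B_r(x),B^{\rr^n}_r(0)\big).
\]
Here $\sfd_H$ and $\sfd_{GH}$ are the Hausdorff and Gromov--Hausdorff distances, and every set carries the Euclidean metric. Clearly $\sfa(x,r)\le\alpha(x,r)\le1$. For a slightly bent curve $\sfa$ is as small as $\alpha^2$, whereas for a line with a short gap the two numbers are comparable. The gap, however, is detected by $\alpha$ at a smaller scale, so one can hope for a quadratic bound once all scales are taken into account.

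Given $\eps\in(0,1/2)$, put, for $i\in\mathbb Z$,
\[
\alpha_i\coloneqq\sup_{x\in S\cap B_1}\alpha(x,2^{-i}),
\qquad
\sfa_i\coloneqq\sup_{x\in S\cap B_{1-\eps}}\sfa(x,2^{-i}),
\]
with $\sup\emptyset=0$. Our purpose is to give a short proof of the main theorem of Violo \cite[Theorem A]{V}, in the following form.

\begin{theoremx}\label{thm:A}
Let $S\subset\rr^d$, $\eps\in(0,1/2)$, and let $\bar i\in\mathbb N$ satisfy $2^{-\bar i}<\eps$. Then for every $\lambda>0$
\begin{equation}\label{eq:A}
\sum_{i\ge\bar i}\sfa_i^\lambda\le\frac{2^{14\lambda}}{1-2^{-\lambda}}\sum_{i\ge\bar i-2}\alpha_i^{2\lambda}.
\end{equation}
In particular, if $\sum_{i\ge0}\alpha_i^{2\lambda}$ is finite, so is $\sum_{i\ge0}\sfa_i^\lambda$.
\end{theoremx}

In \cite{V} it is also assumed that $\alpha_i\le\delta(n)$ for $i\ge\bar i-2$, and the constant depends on $n$. The inequality is printed there with a strict sign. This must be read as $\le$, since both sides vanish when $S$ is a plane; when the right side is finite and nonzero, a larger constant makes \eqref{eq:A} strict.

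\bigskip
\begin{center}
{\bf The one-sided numbers $\beta$}
\end{center}

The \emph{distortion} of a map $f$ between subsets of Euclidean spaces is
\[
\dis f\coloneqq\sup_{y,z}\big||f(y)-f(z)|-|y-z|\big|.
\]
The Jones numbers \cite{J} and their intrinsic counterparts are
\[
\beta(x,r)\coloneqq r^{-1}\inf_{V\text{ plane}}\ \sup_{y\in S_{x,r}}\dist(y,V),
\qquad
\sfb(x,r)\coloneqq r^{-1}\inf_{f}\dis f,
\]
where $f$ ranges over all maps from $S\cap B_r(x)$ to $B_r^{\rr^n}(0)$. Note that $\beta\le\alpha$. Define $\beta_i$ and $\sfb_i$ in the same way as $\alpha_i$ and $\sfa_i$, respectively.

\begin{theoremx}\label{thm:B}
In the setting of Theorem \ref{thm:A}, suppose that $\alpha_i<1/12$ for all $i\ge\bar i-2$. Then for every $\lambda>0$
\[
\sum_{i\ge\bar i}\max\{\sfa_i,\sfb_i\}^\lambda\le\frac{2^{20\lambda}}{1-2^{-\lambda}}\sum_{i\ge\bar i-2}\beta_i^{2\lambda}.
\]
\end{theoremx}

The bound for $\sfb_i$ is \cite[Theorem B]{V}, now with a threshold and a constant independent of $n$.

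\bigskip
\begin{center}
{\bf Motivation and earlier work}
\end{center}

Reifenberg's theorem \cite{R} gives a biH\"older parametrization of a closed set whose numbers $\alpha_i$ are small, and Toro \cite{T} obtained a biLipschitz one when $\sum\alpha_i^2$ is small. Cheeger and Colding \cite{CC} extended Reifenberg's theorem to metric spaces. There the condition for a biLipschitz parametrization involves $\sum\sfa_i$, without squares; a detailed account is in Gigli--Violo \cite{GV}. Theorem \ref{thm:A} with $\lambda=1$ reconciles the two exponents.

The quadratic relation was observed by David and Toro \cite{DT} and made into a theorem in \cite{V}. F\"assler and Violo \cite{FV} later proved integral versions for Ahlfors regular sets. The main results of both \cite{V} and \cite{FV} rest on a \emph{tilting estimate}, which bounds the angle between good planes for neighbouring balls and is then summed along a chain of balls. In connection with the bound for $\sfa_i$ in Theorem \ref{thm:B}, we mention that G.~C.~David and Vellis \cite{DV} bound $\alpha$ by $\beta$ on linearly locally contractible manifolds, by topological methods.

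\bigskip
\begin{center}
{\bf The idea of the proof}
\end{center}

As in \cite{V}, we show that the orthogonal projection onto one good plane has small distortion and almost dense image, with errors given by a weighted supremum over scales. The use of Pythagoras' theorem, and the idea of filling the image by moving along a local plane while staying away from the boundary of the ball, are also taken from \cite{V}. The simplification comes from two changes.

First, we estimate heights of chords instead of angles between planes. If $y$ is a chord of a flat set, then $2y$ is close to another chord. Hence the largest height of a chord at scale $s/2$ is at most half of that at scale $s$, plus an error. This is a version for sets of the classical argument behind Marchaud's inequality \cite{M}, which bounds first differences of a function by second differences. It takes the place of the lemma on frames, the simultaneous choice of planes for $\alpha$ and $\beta$, the tilting estimate and the two-plane Pythagorean inequality (Lemmas 2.1, 2.5 and Propositions 2.6, 2.7 of \cite{V}).

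Second, we prove density of the image at one scale, fixed in advance, by a continuity argument. At that scale $\alpha$ is automatically small, which is why Theorem \ref{thm:A} needs no smallness assumption.

\section{Preliminary results}

The only result we quote is the standard bound \cite[Corollary 7.3.28]{BBI}: if $f:X\to Y$ has distortion at most $\eta$ and every point of $Y$ is within distance $\eta$ of $f(X)$, then
\begin{equation}\label{eq:GH}
\sfd_{GH}(X,Y)\le2\eta.
\end{equation}
We also need the following dimension count (compare \cite[Lemma 2.4]{V}).

\begin{lemma}\label{lem:lift}
Let $P$ be the orthogonal projection onto a plane $V$, and let $x\in S$, $s>0$, $\delta\in(0,1/2)$. Suppose that $\alpha(x,s)<\delta$ and that $|y-Py|\le\delta s$ for all $y\in S_{x,s}$. Then for every $v\in V$ with $|v|<(1-2\delta)s$ there is $y\in S_{x,s}$ with $|Py-v|<\delta s$.
\end{lemma}

\begin{proof}
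Take a plane $W$ with $\sfd_H(S_{x,s},W\cap B_s)<\delta s$. Every point of $W\cap B_s$ is within $2\delta s$ of $V$, so by homogeneity $|Pw|\ge(1-2\delta)|w|$ for all $w\in W$. Thus $P:W\to V$ is injective, hence onto, and $v=Pw$ for some $w\in W\cap B_s$. Choose $y\in S_{x,s}$ with $|y-w|<\delta s$.
\end{proof}

\section{Proof of the main theorems: $\sfa\lesssim\alpha^2$ and $\sfb\lesssim\beta^2$}

Both theorems come from summing an estimate for a single ball.

\begin{theorem}\label{thm:ball}
Let $i\ge0$ be an integer and let $x_0\in S$ satisfy $|x_0|\le1-2^{-i}$. Then
\begin{equation}\label{eq:ballA}
\sfa(x_0,2^{-i})\le2^{12}\sup_{j\ge-2}2^{-j}\alpha_{i+j}^2.\tag{A}
\end{equation}
If moreover $\alpha_j<1/12$ for all $j\ge i-2$, then
\begin{equation}\label{eq:ballB}
\max\{\sfa(x_0,2^{-i}),\sfb(x_0,2^{-i})\}\le2^{18}\sup_{j\ge-2}2^{-j}\beta_{i+j}^2.\tag{B}
\end{equation}
\end{theorem}

Since $\sup_{j\ge-2}2^{-j}\beta_{i+j}^2\le4\sup_{j\ge0}2^{-j}(\beta_{i-2}+\dots+\beta_{i+j})^2$, estimate \eqref{eq:ballB} contains both inequalities of \cite[Theorem 3.1]{V}.

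\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B} from Theorem \ref{thm:ball}]
For $i\ge\bar i$, Theorem \ref{thm:ball} applies to every $x_0\in S\cap B_{1-\eps}$. Hence
\[
\sum_{i\ge\bar i}\sfa_i^\lambda
\le2^{12\lambda}\sum_{i\ge\bar i}\sum_{j\ge-2}2^{-j\lambda}\alpha_{i+j}^{2\lambda}
\le2^{12\lambda}\Big(\sum_{j\ge-2}2^{-j\lambda}\Big)\sum_{i\ge\bar i-2}\alpha_i^{2\lambda},
\]
which is \eqref{eq:A}. The last assertion of Theorem \ref{thm:A} follows because $\alpha_i,\sfa_i\le1$. Theorem \ref{thm:B} follows from \eqref{eq:ballB} by the same computation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
We call the numbers $2^k$, $k\in\mathbb Z$, \emph{dyadic}. The ball $B_{2^{-i}}(x_0)$ lies in $B_1$, so the bounds $\alpha_{i+j}$ and $\beta_{i+j}$ are valid at all points of $S$ in this ball. Translate and rescale so that it becomes the unit ball. Then $0\in X\coloneqq S\cap B_1$, and we have to estimate $\sfa(0,1)$ and $\sfb(0,1)$.

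\medskip
\noindent{\bf Proof of \eqref{eq:ballA}.}
Let $\theta$ be any number larger than the supremum in \eqref{eq:ballA}. Then
\begin{equation}\label{eq:hyp}
s\,\alpha(x,s)<\sqrt{\theta s}\qquad\text{for all $x\in X$ and all dyadic $s\le4$.}
\end{equation}
In particular there is a plane $V$ such that every point of $S\cap B_4$ is within $2\sqrt\theta$ of $V$. Let $P$ and $Q$ be the orthogonal projections onto $V$ and $V^\perp$, and let
\[
h(s)\coloneqq\sup\{|Qy| : x\in X,\ y\in S_{x,s}\}
\]
be the largest height of a chord at scale $s$. The choice of $V$ gives $h(2)\le4\sqrt\theta$.

\medskip
\emph{Step 1: doubling a chord.} We claim that, with $\tau\coloneqq64\theta$,
\begin{equation}\label{eq:height}
h(s)\le\sqrt{\tau s}\qquad\text{for all dyadic $s\le2$.}
\end{equation}
Let $s\le2$ be dyadic, $x\in X$ and $y\in S_{x,s/2}$. By \eqref{eq:hyp} there is a plane $W$ with $\sfd_H(S_{x,s},W\cap B_s)<\sqrt{\theta s}$. The orthogonal projection $w$ of $y$ onto $W$ satisfies $|y-w|<\sqrt{\theta s}$ and $2w\in W\cap B_s$. So there is $z\in S_{x,s}$ with $|z-2w|<\sqrt{\theta s}$, and then $|2y-z|<3\sqrt{\theta s}$. Applying $Q$ and taking the supremum over $x$ and $y$, we get
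\begin{equation}\label{eq:double}
h(s/2)\le\tfrac12h(s)+\tfrac32\sqrt{\theta s}.
\end{equation}
As $h(2)\le4\sqrt\theta$ and $\frac12\cdot8+\frac32<8/\sqrt2$, induction gives $h(s)\le8\sqrt{\theta s}$, which is \eqref{eq:height}.

\medskip
\emph{Step 2: the map $P:X\to V\cap B_1$ has distortion at most $2\tau$.} Let $y$ be the difference of two distinct points of $X$, and take the dyadic $s\le2$ with $s/2\le|y|<s$. By \eqref{eq:height},
\[
0\le|y|-|Py|=\frac{|Qy|^2}{|y|+|Py|}\le\frac{\tau s}{s/2}=2\tau.
\]

\medskip
\emph{Step 3: every point of $V\cap B_1$ is within $32\tau$ of $P(X)$.} Fix the dyadic $s$ with $16\tau\le s<32\tau$. Since $0\in P(X)$, we may assume $s\le1$. By \eqref{eq:height} we have $h(s)\le s/4$, and by \eqref{eq:hyp}
\begin{equation}\label{eq:small}
\alpha(x,s)<1/4\qquad\text{for all $x\in X$.}
\end{equation}
Put $g(p)\coloneqq\dist(p,P(X))$ and $D\coloneqq\{p\in V:|p|\le1-s/2\}$. We show that
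\begin{equation}\label{eq:gap}
p\in D,\quad g(p)<s/2\qquad\Longrightarrow\qquad g(p)<s/4.
\end{equation}
Pick $x\in X$ with $|p-Px|<s/2$. Lemma \ref{lem:lift}, with $\delta=1/4$ and $v=p-Px$, gives a point $z\in S\cap B_s(x)$ with $|Pz-p|<s/4$. Since $z\in S_{0,2}$, \eqref{eq:height} yields $|Qz|^2\le2\tau\le s/8$. Therefore
\[
|z|^2=|Pz|^2+|Qz|^2\le(1-s/4)^2+s/8<1.
\]
So $z\in X$, and \eqref{eq:gap} follows.

By \eqref{eq:gap}, the continuous function $g$ omits the value $s/4$ on the connected set $D$. As $g(0)=0$, we have $g<s/4$ on $D$, and hence $g<3s/4<32\tau$ on $V\cap B_1$.

\medskip
Steps 2 and 3 and \eqref{eq:GH} give $\sfa(0,1)\le64\tau=2^{12}\theta$. This proves \eqref{eq:ballA}, and with it Theorem~\ref{thm:A}.

\medskip
\noindent{\bf Proof of \eqref{eq:ballB}.}
Now let $\theta$ be any number larger than the supremum in \eqref{eq:ballB}, so that \eqref{eq:hyp} holds with $\beta$ in place of $\alpha$. This is enough to choose $V$ as before, with $h(2)\le4\sqrt\theta$. Steps 2 and 3 use only \eqref{eq:height} and \eqref{eq:small}, and the latter now holds by assumption. So it suffices to prove \eqref{eq:height} with $\tau\coloneqq2^{12}\theta$, for then $\sfb(0,1)\le2\tau$ and $\sfa(0,1)\le64\tau=2^{18}\theta$.

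Let $x\in X$, let $s\le2$ be dyadic, and put $e\coloneqq\min\{\sqrt{\theta s},s/12\}$. Since $\beta(x,s)\le\alpha(x,s)<1/12$, we have $s\beta(x,s)<e$. Hence there is a plane $U$ whose orthogonal projection $R$ satisfies $|y-Ry|\le e$ for all $y\in S_{x,s}$. Let $t$ be the operator norm of $Q|_U$. For each $u\in U\cap B_{5s/6}$, Lemma \ref{lem:lift} with $\delta=1/12$ gives $y\in S_{x,s}$ with $|Ry-u|<s/12$, so
\[
|Qu|\le|Q(u-Ry)|+|Ry-y|+|Qy|\le\tfrac1{12}ts+e+h(s).
\]
The supremum of the left side over $u$ is $\frac56ts$, whence $ts\le\frac43(h(s)+e)$. Every $y\in S_{x,s/2}$ satisfies $|Qy|\le t|Ry|+e\le\frac12ts+e$. We thus obtain the following substitute for \eqref{eq:double}:
\[
h(s/2)\le\tfrac23h(s)+\tfrac53\sqrt{\theta s}.
\]
As $\frac23\cdot64+\frac53<45<64/\sqrt2$, induction gives $h(s)\le64\sqrt{\theta s}$ for all dyadic $s\le2$, as required.
\end{proof}

\end{document}
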